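\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\oo}{\omega_1}
\newcommand{\ncal}{\mathcal N}
\newcommand{\mcal}{\mathcal M}
\newcommand{\pcal}{\mathcal P}
\newcommand{\tcal}{\mathcal T}
\newcommand{\xcal}{\mathcal X}
\newcommand{\zcal}{\mathcal Z}
\newcommand{\restr}{\mathord{\upharpoonright}}
\newcommand{\htt}{\operatorname{ht}}
\newcommand{\nul}{\operatorname{Null}}

\title{$\omega_1$-smooth graphs may all be trivial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A graph on $\oo$ is \emph{$\oo$-smooth} if it embeds, as an induced subgraph, into each of its uncountable induced subgraphs. L.~Soukup asked whether ZFC yields such a graph which is neither complete nor empty. We show that it does not, provided an inaccessible cardinal is consistent. In our model every minimal uncountable structure with finitely many binary relations is definable without quantifiers from a well-ordering.
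\end{abstract}
\maketitle

\section{Introduction}

Kierstead and Nyikos \cite{KN} showed that an uncountable uniform hypergraph is complete or empty as soon as it is isomorphic to all of its induced subgraphs of full size. This paper is about what happens to graphs when isomorphism is weakened to embeddability. Complete and empty graphs will be called \emph{trivial}.

\begin{definition}[\cite{So}]
A graph $\Gamma$ on $\oo$ is \emph{$\oo$-smooth} if every uncountable $W\subset\oo$ has a subset $W_0$ with $\Gamma\cong\Gamma[W_0]$. It is \emph{$\omega$-smooth} (\emph{$<\!\omega$-smooth}) if $W\setminus W_0$ can always be taken countable (finite).
\end{definition}

Hajnal, Nagy and Soukup \cite[Theorem 4.2]{HNS} obtained from $\diamondsuit^+$ a Suslin tree whose comparability graph is non-trivial and $\omega$-smooth. L.~Soukup \cite{So} proved that the existence of a non-trivial $<\!\omega$-smooth graph is independent of ZFC. He asked whether ZFC gives a non-trivial graph which is $\omega$-smooth, or at least $\oo$-smooth. The negative results of \cite{So}, and the related ones of Shelah and Soukup \cite{SS}, concern isomorphisms onto essentially prescribed sets. They do not apply when an embedding is free to choose its range.

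For linear orders the corresponding problem was solved by Moore \cite{Mo}: it is consistent with CH that $\oo$ and its reverse are the only minimal uncountable linear orders. See \cite{DS} for a refinement, and \cite{CEM} for a minimal Countryman line from $\diamondsuit$. Moore's proof rests on the division of the remaining orders into real and Aronszajn types, and on the fact that a suborder determines a subtree. Neither tool is available for arbitrary graphs.

We answer Soukup's question, in a form that covers all binary structures.

\begin{definition}
Let $c:[\oo]^2\to\omega$. An injection $f:\oo\to\oo$ is a \emph{self-embedding} of $c$ if $c(f(\xi),f(\eta))=c(\xi,\eta)$ whenever $\xi<\eta$ and $f(\xi)<f(\eta)$. We call $c$ \emph{minimal} if every uncountable subset of $\oo$ contains the range of a self-embedding of $c$.
\end{definition}

\begin{theorem}\label{tm:main}
If there is an inaccessible cardinal, then in some $\oo$-preserving generic extension every minimal $c:[\oo]^2\to\omega$ has an uncountable homogeneous set.
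\end{theorem}

\begin{corollary}\label{cor:main}
In this extension every $\oo$-smooth graph is trivial. More generally, let $\mathfrak A$ be an uncountable structure with finitely many binary relations which embeds into each of its uncountable substructures. Then $\mathfrak A$ has a well-ordering of type $\oo$ in which all increasing pairs have the same quantifier-free type.
\end{corollary}

\begin{proof}
We may assume that the universe of $\mathfrak A$ is $\oo$. Color each pair $\xi<\eta$ by its quantifier-free type. This coloring is minimal, so it has an uncountable homogeneous set, and $\mathfrak A$ embeds into that set.
\end{proof}

So, relative to an inaccessible, the existence of a non-trivial $\oo$-smooth graph is independent of ZFC. In our model the only minimal uncountable partial orders are $\oo$, its reverse and the antichain, and all minimal uncountable tournaments are transitive. For linear orders the conclusion is Moore's, and he needs no large cardinal.

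The model is obtained by an iteration with Neeman's side conditions \cite{N}, followed by forcing with a Suslin tree which the iteration preserves. The use of models as side conditions goes back to Todorcevic \cite{T89}, and the idea of forcing last with a preserved Suslin tree is taken from Larson and Todorcevic \cite{LT}. Other properties have been carried through Neeman's iteration in \cite{CZ}. As in \cite{Mo}, we add a set $W$ whose part above a countable ordinal $x$ cannot be predicted from below. Above one element of the tree we find out how $f(x)$ behaves, and above another we promise that no point of $W$ behaves in that way. The main difficulty is to control the later steps of the iteration, on which $f$ may depend. This is done in lemma \ref{lm:key}.

We leave the following open.

\begin{problem}
Can the inaccessible be eliminated? Is the conclusion of theorem \ref{tm:main} consistent with CH? Is its analogue for colorings of triples consistent?
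\end{problem}

Our notation follows \cite{J}. The letter $H$ denotes $H(\oo)$ of the ground model $V$, and sets $V_\gamma$ are always computed in $V$. The \emph{height} of a countable model $M$ is $\delta_M=M\cap\oo$. In a tree, higher elements are stronger conditions. If $I$ is an ideal and $\tcal$ is a family of sets, then $I\vee\tcal$ is the $\sigma$-ideal generated by $I\cup\tcal$.

\section{Generic construction of the model}

Fix an inaccessible $\kappa$. After a small forcing we may assume $\diamondsuit$. By \cite{JJ} (see also \cite[9.15]{T84}) there is a normal Suslin tree $S$ on $\oo$ such that the tree of pairs of distinct elements of equal height is special. Hence
\begin{equation}\label{eq:unique}
\text{$S$ has at most one cofinal branch in any $\oo$-preserving extension.}
\end{equation}
We write $b$ for the generic branch of $S$, and $b(\delta)$ for its element of height $\delta$. Our model will be $V^{P\times S}$, where $P$ is defined below.

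Let $E=\{\alpha<\kappa:V_\alpha\prec V_\kappa,\ \operatorname{cf}\alpha>\omega\}$, and let $\alpha^*$ be the successor of $\alpha$ in $E$. A \emph{stage} is an ordinal $\alpha^*$, where $\alpha\in E$ is a limit point of $E$. Such an $\alpha$ is not itself a stage.

The \emph{nodes} are the sets $V_\alpha$ for $\alpha\in E$, and the countable $N\prec V_\kappa$ with $S\in N$. A \emph{side condition} is a finite set of nodes which is closed under intersections and can be listed as $Q_0\in Q_1\in\dots\in Q_n$. For $\gamma\in E$, a \emph{$\gamma$-node} is a countable node $N$ with $V_\gamma\in N\in V_{\gamma^*}$. The $\gamma$-nodes of a side condition containing $V_\gamma$ are linearly ordered by $\in$.

\begin{fact}\label{f:side}
Let $\sigma$ and $\tau$ be side conditions and let $Q$ be a node.
\begin{enumerate}
\item[(a)] If $\tau\in Q$, then the closure of $\tau\cup\{Q\}$ under intersections is a side condition.
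\item[(b)] If $Q\in\sigma$, then $\sigma\cap Q$ is a side condition. If moreover $\sigma\cap Q\subset\tau\in Q$, then the closure of $\sigma\cup\tau$ under intersections is a side condition. For transitive $Q$ this closure is $\sigma\cup\tau$.
\item[(c)] If $V_\gamma,N,Q\in\sigma$, where $N$ is a $\gamma$-node and $Q$ is countable with $V_\gamma\in Q$, then $N\in Q$ or $Q\cap V_{\gamma^*}\subset N$.
\end{enumerate}
\end{fact}

\begin{proof}
For (a) and (b) see \cite[Section 2]{N}, especially Corollaries 2.31 and 2.32. For (c), if there is a transitive node of $\sigma$ between $V_\gamma$ and $Q$, replace $Q$ by its intersection with the first such node. Then $N$ and $Q$ lie in one interval of countable nodes, so they are equal or $\in$-comparable.
\end{proof}

We define posets $P_\lambda\subset V_\lambda$ by recursion on $\lambda\in E\cup\{\kappa\}$. Every condition will include a side condition. Suppose that $P_\gamma$ is defined and that $G_\gamma\times b$ is generic for $P_\gamma\times S$. A node is \emph{in} $G_\gamma$ if it occurs in a member of $G_\gamma$. A countable $M\prec V_\kappa$ from $V$ is \emph{$\gamma$-generic} if $S,\gamma\in M$ and $M\cap V_\gamma$ is in $G_\gamma$. A \emph{$\gamma$-trace} is defined in the same way, with $V_{\gamma+\omega}$ in place of $V_\kappa$. The \emph{trace of $M$} is $M\cap V_{\gamma+\omega}$. A set of pairs $(\ncal,a)$ is \emph{stationary} if its first coordinates form a stationary set of $\gamma$-traces in $V[G_\gamma][b]$.

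By lemma \ref{lm:proper} below, which is proved by induction along the construction, $M[G_\gamma][b]\cap V=M$ for all $\gamma$-generic $M$. We will use the following consequence without comment. A set $Y$ of $\gamma$-traces is stationary iff it contains the trace of a $\gamma$-generic $M$ with $Y\in M[G_\gamma][b]$. In that case $M$ can be chosen to contain any given element of $V_\kappa$.

\begin{definition}\label{df:thin}
A \emph{system} at a stage $\gamma$ is a function $\Pi\in V[G_\gamma]$ which assigns to every $\gamma$-trace $\ncal$ a sequence $\langle(Z_n,B_n):n<\omega\rangle$ of pairs of subsets of $H$, with $(Z_0,B_0)=(H,H\cap\ncal)$. We call these pairs \emph{rectangles}. For $a,v\in H$, the pair $(\ncal,a)$ \emph{admits} $v$ if $a\in Z_n$ and $v\in B_n$ for some $n$. We call $a$ the \emph{label} of the pair.

The system is \emph{thin} if $S$ forces the following over $V[G_\gamma]$. For every stationary set $Y$ of pairs $(\ncal,a)$ with $a\in H$, all but non-stationarily many countable $M\subset V_{\gamma+\omega\cdot2}$, with $M\in V$ and $M\cap V_\gamma$ in $G_\gamma$, satisfy:
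\begin{enumerate}
\item[$(*)$] for every $v\in H$ there is a stationary $Y'\subset Y$ in $M[G_\gamma][b]$ such that every member of $Y'\cap M$ admits $v$.
\end{enumerate}
\end{definition}

All subsets of $Y$ have names in $V_{\gamma+\omega\cdot2}$. So, by elementarity, if $\Pi$ is thin then $(*)$ holds for \emph{every} $\gamma$-generic $M$ with $\Pi,Y\in M[G_\gamma][b]$. Conversely, to prove thinness it is enough to check $(*)$ for the $\gamma$-generic models which contain some parameter depending on $Y$.

\begin{definition}
A condition of $P_\lambda$ is a pair $p=(\sigma_p,w_p)$, where $\sigma_p\subset V_\lambda$ is a side condition and $w_p$ is a finite set of \emph{atoms}. An atom at a stage $\gamma$ is either
\begin{itemize}
\item a \emph{vertex} $(\gamma,v)$ with $v\in H$, or
\item a \emph{promise} $(\gamma,N,\dot\Pi,a)$, where $N\in\sigma_p$ is a $\gamma$-node, $\dot\Pi\in N\cap V_{\gamma+\omega\cdot2}$ is a $P_\gamma$-name, and $a\in H$.
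\end{itemize}
If $p$ has an atom at $\gamma$, we require that $V_\gamma\in\sigma_p$ and that $p\restr\gamma=(\sigma_p\cap V_\gamma,w_p\cap V_\gamma)$ is a condition of $P_\gamma$. For each promise $(\gamma,N,\dot\Pi,a)$ of $p$, this condition must force that $\dot\Pi$ is a thin system, and that in it $(N\cap V_{\gamma+\omega},a)$ admits $v$ for every vertex $(\gamma,v)$ of $p$. The order is reverse inclusion in both coordinates. Put $P=P_\kappa$.
\end{definition}

We also say that the promise itself admits $v$, and we identify $(\gamma,v)$ with $v$ when the stage is clear. For $\lambda\in E$ we have $P_\lambda=P\cap V_\lambda$, and $P_\lambda$ is definable in $V_\kappa$ from $\lambda$ and $S$.

Strengthening $p\restr\gamma$ does not harm the atoms at $\gamma$. So if $p$ belongs to a node $Q\subset V_\lambda$ with $Q\in V_\lambda$, then fact \ref{f:side}(a) gives an extension $p+Q$ of $p$ with the same atoms and with $Q$ as a node. Also, if $V_\gamma\in\sigma_p$ and $r\le p\restr\gamma$ in $P_\gamma$, then the coordinatewise union of $p$ and $r$ is a condition. Hence, if $V_\gamma$ is in $G_\lambda$, then $G_\gamma=G_\lambda\cap V_\gamma$ is generic for $P_\gamma$. The quotient $P_\lambda/G_\gamma$ consists of the $p$ with $V_\gamma\in\sigma_p$ and $p\restr\gamma\in G_\gamma$.

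\begin{lemma}\label{lm:amalg}
Let $q,r\in P_\lambda/G_\gamma$, and let $Q\in\sigma_q$ be countable with $r\in Q$ and $\sigma_q\cap Q\subset\sigma_r$. Assume that $q$ has no atoms at stages in $Q$ above $\gamma$. Assume also that in $V[G_\gamma]$ every promise of $q$ or $r$ at $\gamma$ admits every vertex of $q$ or $r$ at $\gamma$. Then $q$ and $r$ are compatible in $P_\lambda/G_\gamma$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the closure of $\sigma_q\cup\sigma_r$ under intersections. Choose $p\in G_\gamma$ below $q\restr\gamma$ and $r\restr\gamma$ which forces the last assumption. Then $\sigma\cap V_\gamma\subset\sigma_p$. At each stage above $\gamma$ at most one of $q$ and $r$ has atoms. So $(\sigma\cup\sigma_p,w_q\cup w_r\cup w_p)$ is a common extension, by fact \ref{f:side}(b).
\end{proof}

\begin{lemma}\label{lm:proper}
Let $M$ be a countable elementary submodel of a large $H(\chi)$, or of $V_\kappa$ if $\lambda<\kappa$, with $S,\lambda,P_\lambda\in M$. If $M\cap V_\lambda\in\sigma_p$ and $u\in S$ has height $\delta_M$, then $(p,u)$ is $(M,P_\lambda\times S)$-generic. Consequently $P_\lambda$ and $P_\lambda\times S$ are proper, and $S$ remains Suslin in $V^{P_\lambda}$.
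\end{lemma}

\begin{proof}
The last sentence follows from the rest in the usual way, cf.\ \cite{Mi}. We use induction on $\lambda$. Let $D\in M$ be dense open, and let $(q,t)\in D$ extend $(p,u)$. We need a member of $D\cap M$ compatible with $(q,t)$.

Suppose first that $q$ has no atoms at stages in $M$. Consider the $t'$ for which there is $q'$ with $(q',t')\in D$ and $\sigma_q\cap M\subset\sigma_{q'}$. The minimal such $t'$ form a countable set in $M$, and one of them is below $t$. A corresponding $q'\in M$ is compatible with $q$ by fact \ref{f:side}(b).

Otherwise let $\gamma$ be the largest stage in $M$ at which $q$ has an atom. Work in $V[G_\gamma][b]$, where $(q\restr\gamma,t)\in G_\gamma\times b$. From now on all atoms are at $\gamma$. Call a promise of $q$ \emph{outer} if its node is not in $M$, and \emph{split} if its node is in $M$ but its label is not. The other promises belong to $M$. For each split promise and each vertex $v\notin M$ of $q$, fix a rectangle which shows that $v$ is admitted.

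A \emph{twin} is a pair $(q',t')\in D$, together with a bijection from the atoms of $q$ onto those of $q'$, such that:
\begin{itemize}
\item $\sigma_q\cap M\subset\sigma_{q'}$ and $(q'\restr\gamma,t')\in G_\gamma\times b$;
\item the bijection fixes the atoms in $M$, and sends vertices to vertices and promises to promises;
\item it keeps the node and the system of each split promise, and sends outer promises with a common node to promises with a common node;
\item the images of the labels and vertices still lie in the corresponding sides of the fixed rectangles.
\end{itemize}
The twins, suitably enumerated, form a set in $M[G_\gamma][b]$, and $(q,t)$ is one of them.

\begin{claim}
There is a twin in $M$ in which the images of the outer promises admit all vertices of $q$.
\end{claim}

\begin{proof}[Proof of the claim]
Let $N_1\in\dots\in N_k$ be the nodes of the outer promises. By fact \ref{f:side}(c), $M\cap V_{\gamma^*}\subset N_1$. The \emph{record} of a twin is the sequence $\langle\vec\Pi_1,\ncal_1,\dots,\vec\Pi_k,\ncal_k,\vec a\rangle$. Here $\vec\Pi_j$ lists the names of systems in the $j$-th group of promises, $\ncal_j$ is the trace of their common node, and $\vec a$ lists the labels of all groups. A \emph{$j$-tail} is the part of a record that begins with $\vec\Pi_j$, and a $(k+1)$-tail is just $\vec a$.

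A set of $(k+1)$-tails is \emph{large} if it is non-empty. A set $R$ of $j$-tails is \emph{large} if, for some list $\vec\Pi$ of names of thin systems, the section $R_{\vec\Pi,\ncal}$ is large for stationarily many $\ncal$. By induction, a countable union of sets which are not large is not large. Each $N_j$ is $\gamma$-generic. So downward induction on $j$ shows that a set in $N_j[G_\gamma][b]$ which contains the $j$-tail of the record of $(q,t)$ is large. The set of all records has a name in $M\cap V_{\gamma^*}$, so it is large.

Let $R\in M[G_\gamma][b]$ be a large set of $j$-tails, as witnessed by $\vec\Pi\in M$. Consider $\ncal$ for which $R_{\vec\Pi,\ncal}$ is large. By requiring the labels of the $j$-th group to lie in finitely many prescribed sets $Z_n$ of their systems at $\ncal$, we get countably many subsets of this section. Choose a member of the section which avoids all those subsets that are not large. Let $\vec a(\ncal)$ be its labels in the $j$-th group. We make these choices inside $M[G_\gamma][b]$.

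Now apply $(*)$ successively, once for each pair consisting of a place in the $j$-th group and a vertex of $q$. We obtain $\ncal\in M$ such that $\ncal$, with each of the labels $\vec a(\ncal)$, admits all vertices of $q$. The sets $Z_n$ which show this define a large subset of $R_{\vec\Pi,\ncal}$ belonging to $M[G_\gamma][b]$. In every member of this subset the $j$-th group admits all vertices of $q$. After $k$ such steps we have the record of a twin as required, and the twin can be taken in $M$.
\end{proof}

Let $(q',t')$ be this twin. The outer promises of $q$ admit every element of $H\cap M$. The split promises of $q$ admit the new vertices of $q'$, and their images admit the vertices of $q$ outside $M$, by the choice of the rectangles. Atoms of $q$ in $M$ are shared by $q$ and $q'$. So $q$ and $q'$ are compatible by lemma \ref{lm:amalg}, and $t,t'\in b$.
\end{proof}

The systems we use will only restrict vertices that lie above a given element of $S$. For such systems only one case of $(*)$ has to be checked.

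\begin{lemma}\label{lm:label}
Let $\Pi$ be a system at $\gamma$ in which $(\ncal,a)$ can fail to admit $v$ only if $a=(a',t)$ and $v=(t',\xi)$, where $t\le t'$ are in $S$ and $\htt(t)\ge\delta_\ncal$. Suppose that the requirement of definition \ref{df:thin} holds when all labels in $Y$ have the form $(a',t)$ with $t\in b$, and $v$ ranges over the pairs $(t',\xi)$ with $t'\in b$. Then $\Pi$ is thin.
\end{lemma}

\begin{proof}
As before, the restricted form of $(*)$ holds for all $\gamma$-generic $M$ with $\Pi,Y\in M[G_\gamma][b]$, whatever $b$ is. Take such $M$ and $Y$, with $Y$ now arbitrary. We may assume that $v=(t',\xi)$ and that all members of $Y$ have the form $(\ncal,(a',t))$ with $\htt(t)\ge\delta_\ncal$.

Call $s\in S$ \emph{heavy} if $t\ge s$ for stationarily many members of $Y$. If some heavy $s\in M$ is not below $t'$, these members form a suitable $Y'$. Otherwise, by elementarity, the heavy elements form a chain. It meets every level of $S$, so it is $b$ by (\ref{eq:unique}). Thus all of $b\cap M$ lies below $t'$. A member of $Y\cap M$ with $t\notin b$ therefore admits $v$, and we are done if there are stationarily many members with $t\notin b$.

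So we may assume that $t\in b$ for all members of $Y$. Fix a name for $Y$ in $M$, and a branch $b'$ through $t'$ generic over $V[G_\gamma]$. Then $b'\cap M=b\cap M$. The hypothesis, applied to $b'$, gives a name in $M$ for a suitable $Y'$. Whether this name denotes a stationary subset of $Y$, and which elements of $M$ it contains, is decided by $b'\cap M$. So it works for $b$ as well.
\end{proof}

\section{A model without non-trivial $\oo$-smooth graphs}

Let $\alpha\in E$ be a limit point of $E$, and let $\rho=\alpha^*$. All generic filters considered below have $V_\alpha$ in them, and also $V_\rho$ if they are longer than $\rho$. Put
\[
U_0=V[G_\alpha][b],\qquad U_1=V[G_\rho][b].
\]
For $\lambda>\rho$ let $R_\lambda=P_\lambda/G_\rho$, regarded as a forcing over $U_1$, and let $R_\rho=G_\rho$. Names are always taken in $V$.

There are no atoms at $\alpha$, so the step from $U_0$ to $U_1$ just adds the chain of $\alpha$-nodes in $G_\rho$. We call their heights \emph{levels}. If $N$ is the $\alpha$-node of height $\eta$, put $C_\eta=N[G_\alpha][b]$.

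A set is \emph{simple} if it is obtained from $H$ by finitely many products, power sets and passages to subsets. A simple set in $V[G_\lambda][b]$ has a name in $V_{\lambda+\omega}$. So if $M$ is $\lambda$-generic, $\lambda\ge\rho$ and $\alpha\in M$, then $\delta_M$ is a level, and $M[G_\lambda][b]$ and $C_{\delta_M}$ contain the same simple sets of $U_0$.

\begin{definition}
Let $\Omega\in V[G_\alpha]$ be simple. An \emph{$\alpha$-ideal} on $\Omega$ is a proper $\sigma$-ideal $J\in U_0$ of the $\sigma$-algebra $\pcal(\Omega)\cap V[G_\alpha]$. A point $a\in\Omega$ is \emph{$J$-generic at} a level $\delta$ if $J\in C_\delta$ and $a\notin\bigcup(J\cap C_\delta)$. A \emph{position} is a pair $(\delta,J)$, where $\delta<\oo$ and $J$ is an $\alpha$-ideal belonging to $C_\eta$ for all levels $\eta\ge\delta$.

Working in $U_1$, we define inductively when a family $\tcal\subset\pcal(\Omega)\cap V[G_\alpha]$ is \emph{small} at a position $(\delta,J)$. This happens if
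\begin{enumerate}
\item[(i)] $\tcal\subset J$, or
\item[(ii)] there is a level $\eta\ge\delta$ such that every $\alpha$-ideal $J'\supset J$ in $C_\eta$ extends to an $\alpha$-ideal $J''\in C_\eta$ with $\tcal$ small at $(\eta,J'')$.
\end{enumerate}
The induction assigns an ordinal \emph{rank} to each instance of smallness. A set $D$ is small if $\{D\}$ is.
\end{definition}

\begin{lemma}\label{lm:small}
Let $\tcal$ be small at $(\delta,J)$.
\begin{enumerate}
\item[(a)] It is small, with no larger rank, at every position $(\delta',J')$ with $\delta'\le\delta$ and $J'\supset J$.
\item[(b)] Some $\alpha$-ideal includes $J\cup\tcal$. If $D\in\tcal$ belongs to $C_\eta$ for all levels $\eta\ge\delta$, then $D\in J$.
\item[(c)] If $\tcal'$ is also small at $(\delta,J)$, then so is $\tcal\cup\tcal'$.
\item[(d)] Suppose that $\Omega$ is a product, $\pi$ is the projection onto one of its factors, and $\tcal=\{\pi^{-1}D:D\in\tcal_0\}$. Then $\tcal_0$ is small at $(\delta,\pi J)$, where $\pi J=\{A:\pi^{-1}A\in J\}$.
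\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is clear from the definition. The first half of (b) follows by induction on the rank, taking $J'=J$. If $D\notin J$, then applying it to the position $(\delta,J\vee\{\Omega\setminus D\})$ gives a contradiction.

For (c) use induction on the natural sum of the ranks. If (i) holds for one of the families, there is nothing to prove. Otherwise take the smaller of the two levels given by (ii), and respond there as prescribed for the corresponding family. Its rank drops. By (a), the other family stays small with no larger rank.

For (d) use induction on the rank. If $J'\supset\pi J$ is an $\alpha$-ideal, then $J\vee\{\pi^{-1}A:A\in J'\}$ is proper. Respond to this ideal and project the response.
\end{proof}

The next lemma is the heart of the argument. It says that a set of $V[G_\alpha]$ which a later condition forces to be negligible is already small in $U_1$. We postpone its proof to section \ref{sc:key}.

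\begin{lemma}\label{lm:key}
Let $\lambda\in E\setminus\rho$ and $r\in R_\lambda$. Let $N\in V$ be a countable elementary submodel of $V_\kappa$, with $N\cap V_\lambda\in\sigma_r$, which contains $S,\alpha,\lambda$ and names for $\Omega$ and $\xcal$. Assume that $r$ forces $\xcal$ to be a stationary set of pairs $(\ncal,a)$, where $\ncal$ is a $\lambda$-trace and $a\in\Omega$. Let $\delta_N<\varepsilon<\oo$. Then there is an $\alpha$-ideal $J$ on $\Omega$, belonging to $C_\eta$ for some level $\eta<\varepsilon$, such that:
\begin{enumerate}
\item[(1)] the family of all $D\in\pcal(\Omega)\cap V[G_\alpha]$ for which $r$ forces $\{(\ncal,a)\in\xcal:a\in D\}$ to be non-stationary is small at $(\varepsilon,J)$;
\item[(2)] some $r'\le r$ forces that $a$ is $J$-generic at $\delta_\ncal$ for stationarily many $(\ncal,a)\in\xcal$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of theorem {\rm\ref{tm:main}}]
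Assume that $(p,t)\in P\times S$ forces $c$ to be minimal. We will find an extension which forces that $c$ has an uncountable homogeneous set.

As $\kappa$ is inaccessible, there is a limit point $\alpha\in E$ of $E$ such that $p\in V_\alpha$ and each value of $c$ is decided by a dense subset of $P_\alpha\times S$. Add $V_\alpha$, $V_\rho$ and $V_{\rho^*}$ to $p$, where $\rho=\alpha^*$. We may now regard $c$ as given by a $P_\alpha\times S$-name. Let $W$ be the set of all $\beta<\oo$ for which there are
\begin{itemize}
\item a vertex $(\rho,(t',\beta))$ in the generic filter with $t'\in b$, and
\item a $\rho$-node $N'$ in the generic filter with $\beta<\delta_{N'}\le\htt(t')$.
\end{itemize}
Add a countable node $N$ containing $p$, $t$ and a name for $W$, and then a countable node $N'$ containing the resulting condition. Take $t'\ge t$ of height $\delta_{N'}$, and add the vertex $(\rho,(t',\delta_N))$. We obtain a condition which forces $\delta_N\in W$. By lemma \ref{lm:proper} it forces that $W$ is uncountable.

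So we can find an extension $(p_0,t_0)$, an ordinal $\lambda\in E$ above $\rho^*$ with $V_\lambda\in\sigma_{p_0}$, and a $P_\lambda\times S$-name for a self-embedding $f$ of $c$, such that $(p_0,t_0)$ forces $\operatorname{ran}f\subset W$. We arrange that $f$ is a self-embedding in every generic extension, by letting it be the identity when necessary. From now on, generic filters longer than $\lambda$ have $V_\lambda$ in them.

In $V[G_\alpha]$ fix an increasing $h:\oo\to\oo$, with $h(\xi)>\xi$, such that every element of $S$ of height $h(\xi)$ decides $c(\eta,\xi)$ for all $\eta<\xi$. Let $\Omega$ be the set of quadruples
\[
a=(x_a,z_a,s_a,s'_a),\quad x_a\le z_a<\oo,\quad s_a\le s'_a,\quad \htt(s_a)=h(x_a),\quad \htt(s'_a)\ge h(z_a).
\]
For $\xi<x_a$ let $c_0(\xi,a)$ be the value of $c(\xi,x_a)$ forced by $s_a$. For $\beta<z_a$ let $c_1(\beta,a)$ be the value of $c(\beta,z_a)$ forced by $s'_a$. In the remaining cases let these values be $0$. The sets
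\[
D(\xi,\beta)=\{a\in\Omega:c_0(\xi,a)\ne c_1(\beta,a)\}
\]
belong to $V[G_\alpha]$. In $V[G_\lambda][b]$ put
\[
X=\{a\in\Omega:s_a\in b\text{ and $s'_a$ forces $f(x_a)=z_a$ over }V[G_\lambda]\}.
\]
Note that $s'_a$ need not lie on $b$. We have:
\begin{equation}\label{eq:bdd}
\text{if $f(\xi)=\beta$, then $\{x_a:a\in X\cap D(\xi,\beta)\}$ is bounded.}
\end{equation}
Indeed, let $s\in b$ force $f(\xi)=\beta$ over $V[G_\lambda]$. If $a\in X$ and $x_a$ exceeds $\xi$, $\beta$ and $\htt(s)$, then $s'_a$ forces both $f(\xi)=\beta$ and $f(x_a)=z_a$. So it forces $c(\xi,x_a)=c(\beta,z_a)$.

For an $\alpha$-ideal $J$ on $\Omega$ and $i<\omega$, say that $\beta$ is \emph{$(J,i)$-regular at} a level $\delta$ if $J\in C_\delta$ and $\{a:c_1(\beta,a)\ne i\}$ is small at $(\delta+1,J)$. Let $A(J,i)$ be the set of levels $x$ such that
\begin{itemize}
\item $f(x)$ is $(J,i)$-regular at $x$, and
\item some $a\in X$ with $x_a=x$ is $J$-generic at $x$.
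\end{itemize}
A first system, at $\rho$, will make some $A(J,i)$ large. A second one will extract a homogeneous set from it.

We define the first system. An \emph{excuse} is an object of $U_1$ which is either an $\alpha$-ideal $J$ on $\Omega$ or a set $T$ of such ideals. A point $a$ \emph{fits} $J$ at $\delta$ if it is $J$-generic at $\delta$. It \emph{fits} $T$ at $\delta$ if there is no $J\in T$ for which it is $J$-generic at $\delta$. Put
\[
\xcal_T=\{(\mcal,a):\mcal\text{ is a $\lambda$-trace},\ a\in X,\ x_a=\delta_\mcal,\text{ and $a$ fits $T$ at }\delta_\mcal\}.
\]
Let $\ncal$ be a $\rho$-trace. In $U_1$, let $\Phi(\ncal,T)$ be the set of all $\beta$ for which there are $r\in R_\lambda$ and a countable $N\prec V_\kappa$ from $V$ such that:
\begin{itemize}
\item $N$ contains $S,\alpha,\lambda$ and the names of $c,h,f$;
\item $N\cap V_{\rho+\omega}=\ncal$ and $N\cap V_\lambda\in\sigma_r$;
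\item $r$ forces that $f(\delta_\ncal)=\beta$ and that $\xcal_T$ is stationary.
\end{itemize}
We say that $T$ \emph{excuses} $\beta$ at $\ncal$ if $\beta\notin\Phi(\ncal,T)$. We say that $J$ \emph{excuses} $\beta$ at $\ncal$ if $\beta$ is $(J,i)$-regular at $\delta_\ncal$ for some $i$. Let $\dot\Delta\in V_{\rho+\omega\cdot2}$ be a $P_\rho\times S$-name for the set of triples $(\ncal,\dot e,\beta)$ such that $\dot e\in\ncal$ names an excuse which excuses $\beta$ at $\ncal$.

Now work in $V[G_\rho]$. A label $(a,t)$ is \emph{relevant} for $\ncal$ if $a\in\Omega$, $x_a=\delta_\ncal$, $t\ge s_a$ and $\htt(t)=h(\delta_\ncal)+\omega$. With an irrelevant label, $\ncal$ admits everything. With a relevant label $(a,t)$, it admits every $v$ which is not of the form $(t',\beta)$ with $t'\ge t$. It admits $v=(t',\beta)$ with $t'\ge t$ iff there is $\dot e\in\ncal$ such that
\[
t\Vdash\text{``$a$ fits $\dot e$ at $\delta_\ncal$''}\quad\text{and}\quad t'\nVdash(\ncal,\dot e,\beta)\notin\dot\Delta.
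\]
For given $\ncal$ there are only countably many possible $t$ and $\dot e$, so this relation is a countable union of rectangles. It defines a system $\Pi$, with a name $\dot\Pi\in V_{\rho+\omega\cdot2}$. The poset $P$ was defined without reference to $f$, so there is no circularity here.

\begin{lemma}\label{lm:thin1}
$\Pi$ is thin.
\end{lemma}

\begin{proof}
We use lemma \ref{lm:label}. Let $Y$ be a stationary set of pairs $(\ncal,(a,t))$ with relevant labels and $t\in b$. We may assume that each such $\ncal$ is the trace of a $\rho$-generic model containing the names of $c$ and $h$.

For $\dot e\in\ncal$, the element $b(\delta_\ncal)$ then decides whether $a$ fits $\dot e$ at $\delta_\ncal$. Indeed, this depends only on which ideals of $C_{\delta_\ncal}$ are equal to or belong to $\dot e$, and on which sets of $C_{\delta_\ncal}\cap V[G_\alpha]$ belong to those ideals. Consequently $(\ncal,(a,t))$ admits $(t',\beta)$, where $t'\in b$, as soon as $a$ fits some excuse in $\ncal[G_\rho][b]$ which excuses $\beta$ at $\ncal$.

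Let $T$ be the set of $\alpha$-ideals $J$ such that $a$ is $J$-generic at $\delta_\ncal$ for only non-stationarily many $(\ncal,(a,t))\in Y$. Let $Y_0$ consist of the members of $Y$ for which $T\in\ncal[G_\rho][b]$ and $a$ fits $T$ at $\delta_\ncal$. By pressing down, $Y\setminus Y_0$ is non-stationary.

Let $M$ be $\rho$-generic and contain names for all these objects, and let $v=(t',\beta)$ with $t'\in b$. If $\beta\notin\Phi(\ncal,T)$ for all members of $Y_0\cap M$, take $Y'=Y_0$.

Otherwise there are $r$ and $N$ witnessing $\beta\in\Phi(\ncal_0,T)$, where $\ncal_0\in M$ comes from $Y_0$. Put $x=\delta_N<\delta_M$. Apply lemma \ref{lm:key} to $r$, $N$, $\xcal_T$ and $\varepsilon=\delta_M$. We get $J\in M[G_\rho][b]$. By (1) and (\ref{eq:bdd}), $D(x,\beta)$ is small at $(\delta_M,J)$. By (2), some point which fits $T$ at some level is $J$-generic at that level, so $J\notin T$. Hence
\[
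Y'=\{(\ncal,(a,t))\in Y:\delta_\ncal>x\text{ and $a$ is $J$-generic at }\delta_\ncal\}
\]
is stationary, and it belongs to $M[G_\rho][b]$.

Take a member $(\ncal,(a,t))$ of $Y'\cap M$, and put
\[
i=c_0(x,a),\qquad J'=J\vee\bigl\{\{a':c_0(x,a')\ne i\}\bigr\}.
\]
Then $J'\in C_{\delta_\ncal}$ and $a$ is $J'$-generic at $\delta_\ncal$. In particular $J'$ is proper. The set $\{a':c_1(\beta,a')\ne i\}$ is covered by $D(x,\beta)$ and a member of $J'$. So it is small at $(\delta_\ncal+1,J')$ by lemma \ref{lm:small}(a). Thus $J'$ excuses $\beta$ at $\ncal$, and $v$ is admitted.
\end{proof}

\begin{lemma}\label{lm:many}
There are $i<\omega$, a $P_\alpha\times S$-name for an $\alpha$-ideal $J_0$, and an extension $(p_1,t_1)$ of $(p_0,t_0)$ which forces: every element of $V_\kappa$ belongs to a countable node $N$ in the generic filter with $\delta_N\in A(J_0,i)$.
\end{lemma}

\begin{proof}
Let $M\prec H(\chi)$ be countable and contain all the objects of $V$ fixed so far. Put $N=M\cap V_\kappa$, $\ncal=N\cap V_{\rho+\omega}$ and $x=\delta_M$. Choose $q\le p_0+N$ and $a=(x,z,s,s')$, with $s\ge t_0$, such that $q$ decides $h(x)$ and forces that $a\in\Omega$ and $s'\Vdash f(x)=z$. This is possible, since $f(x)\ge x$ is forced by genericity.

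There are infinitely many $t\ge s$ of height $h(x)+\omega$. Choose one such that $q$ has no vertex $(\rho,(t',\beta))$ with $t'\ge t$. By lemma \ref{lm:thin1} we can extend $q$ to $q'$ by adding the promise
\[
(\rho,\ N\cap V_{\rho^*},\ \dot\Pi,\ (a,t)).
\]
Let $G\times b$ be generic and contain $(q',t)$. Then $a\in X$.

Put $\beta=f(x)$, and let $(t',\beta)$ and $N'$ witness that $\beta\in W$. Since $\beta\ge x$, we have $N\cap V_{\rho^*}\in N'$. Therefore $\htt(t')\ge\delta_{N'}>h(x)+\omega$, and so $t'\ge t$. Our promise admits $(t',\beta)$, by means of some $\dot e\in\ncal$. The model $N'$ is $\rho$-generic and contains $\ncal,\dot e,\beta$ and $\dot\Delta$. So $t'$ decides whether $(\ncal,\dot e,\beta)\in\dot\Delta$. It follows that $a$ fits the value $e$ of $\dot e$ at $x$, and that $e$ excuses $\beta$ at $\ncal$.

Suppose that $e$ is a set $T$ of ideals. Then $\xcal_T\in N[G_\lambda][b]$ contains $(N\cap V_{\lambda+\omega},a)$, so it is stationary. Hence $N$ and some $r\in G_\lambda$ witness that $\beta\in\Phi(\ncal,T)$, a contradiction.

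So $e$ is an ideal $J_0\in C_x$, and $x\in A(J_0,i)$ for some $i$. The statement to be forced now holds for all elements of $M\cap V_\kappa$, as $N$ shows. By the elementarity of $M[G][b]$ it holds for all elements of $V_\kappa$.
\end{proof}

Write $A=A(J_0,i)$. This set belongs to $V[G_\lambda][b]$. Choose a stage $\mu>\lambda$ with $p_1\in V_\mu$. In $V[G_\mu]$ fix an increasing $g\ge h$ such that the elements of $S$ of height $g(\xi)$ decide whether $\xi\in A$.

We define the second system, $\Pi'$, at $\mu$. A label $(0,t)$ is \emph{relevant} for a $\mu$-trace $\ncal$ if $\htt(t)=g(\delta_\ncal)$ and $t\Vdash\delta_\ncal\in A$. Irrelevant labels admit everything. With a relevant label $(0,t)$, the trace $\ncal$ admits all $v$ except the pairs $(t',x')$ such that
\[
t'\ge t,\qquad x'>\delta_\ncal,\qquad t'\Vdash\text{``$x'\in A$ and $c(\delta_\ncal,x')\ne i$''}.
\]
Again this relation is a countable union of rectangles.

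\begin{lemma}\label{lm:thin2}
$\Pi'$ is thin.
\end{lemma}

\begin{proof}
We use lemma \ref{lm:label} once more. Let $Y$ be a stationary set of pairs with relevant labels $(0,t)$, $t\in b$. For $x<\oo$ and an $\alpha$-ideal $J$ put
\[
K_x=\{a\in\Omega:c_0(x,a)\ne i\},\qquad Y_J=\{(\ncal,(0,t))\in Y:K_{\delta_\ncal}\in J\}.
\]
Let $\xcal$ be the set of pairs $(\mcal,a)$ such that $\mcal$ is a $\mu$-trace, $a\in X$, $x_a\ge\delta_\mcal$, $a$ is $J_0$-generic at $\delta_\mcal$, and
\begin{enumerate}
\item[$(\dagger)$] there is no $\alpha$-ideal $J$ such that $Y_J$ is stationary and $a$ is $J$-generic at $\delta_\mcal$.
\end{enumerate}

Suppose that $(*)$ fails for some $v=(t',x')$ with $t'\in b$, and some $\mu$-generic $M$ containing names for all these objects. Then $x'\in A$ and $x'\ge\delta_M$, since otherwise every member of $Y$ of height above $x'$ admits $v$. Take $a\in X$ with $x_a=x'$ which is $J_0$-generic at $x'$. It is then $J_0$-generic at $\delta_M$.

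If $a$ is $J$-generic at $\delta_M$, then $Y_J\in M[G_\mu][b]$. Moreover, for every member of $Y_J\cap M$ we have $a\notin K_{\delta_\ncal}$. As $s_a\in b$, this gives $c(\delta_\ncal,x')=i$, so that member admits $v$. Since $(*)$ fails, $Y_J$ is not stationary. Thus $(M\cap V_{\mu+\omega},a)\in\xcal$, and $\xcal$ is stationary.

Choose a $\mu$-generic $N$ which contains names for the same objects and whose trace occurs in $Y$. Put $x=\delta_N\in A$ and $\beta=f(x)$. Let $r\in G_\mu$, with $N\cap V_\mu\in\sigma_r$, force all these facts over $U_1$. Apply lemma \ref{lm:key} to $r$, $N$, $\xcal$ and $\varepsilon=x+1$. We get $J\in C_x$.

The family in (1) includes $J_0$, and it contains $D(x,\beta)$ by (\ref{eq:bdd}). By lemma \ref{lm:small}(a,b), the ideal $J_1=J\vee J_0\in C_x$ is proper and $D(x,\beta)$ is small at $(x+1,J_1)$. Since $x\in A$, the set $\{a:c_1(\beta,a)\ne i\}$ is also small at $(x+1,J_1)$. These two sets cover $K_x$, so $K_x$ is small there by lemma \ref{lm:small}(c). But $K_x\in C_\eta$ for all levels $\eta>x$. Hence $K_x\in J_1$ by lemma \ref{lm:small}(b).

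So $r$ forces that the trace of $N$ occurs in $Y_{J_1}\in N[G_\mu][b]$, and therefore that $Y_{J_1}$ is stationary. By (2), some $r'\le r$ forces that there is $(\mcal,a)\in\xcal$ with $a$ being $J$-generic at $\delta_\mcal$. This $a$ is also $J_0$-generic there, hence $J_1$-generic. This contradicts $(\dagger)$.
\end{proof}

Fix a name $\dot\Pi'\in V_{\mu+\omega\cdot2}$ for $\Pi'$. Let $B$ be the set of all $x$ for which there are $t\in b$ and a $\mu$-node $N'$ of height $x$ such that $(0,t)$ is relevant for the trace of $N'$, and the generic filter contains both the promise $(\mu,N',\dot\Pi',(0,t))$ and the vertex $(\mu,(t,x))$.

The set $B$ is homogeneous. For if $x<x'$ are in $B$, as witnessed by $t$ and $t'$, then $t\le t'$ and $t'\Vdash x'\in A$. Also $t'$ decides $c(x,x')$. The promise belonging to $x$ admits $(t',x')$, so $c(x,x')=i$.

It remains to make $B$ uncountable. Let $p_2=p_1+V_\mu+V_{\mu^*}$. It has no atoms at $\mu$. Take a generic $G\times b$ containing $(p_2,t_1)$. By lemma \ref{lm:many} there is a countable node $N$ in $G$, with $\delta_N\in A$, which contains $p_2$, $t_1$, $\dot\Pi'$ and a name for $B$. Let $t=b(g(\delta_N))$. Let $r\in G_\mu$ extend $(p_2+N)\restr\mu$ and force that $(0,t)$ is relevant for the trace of $N$.

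To the union of $p_2+N$ and $r$ add the promise $(\mu,N\cap V_{\mu^*},\dot\Pi',(0,t))$ and the vertex $(\mu,(t,\delta_N))$. These are the only atoms at $\mu$, and the promise admits the vertex. So we get a condition $p_3$, by lemma \ref{lm:thin2}. Now $(p_3,t)$ forces $\delta_N\in B$, and so by lemma \ref{lm:proper} it forces that $B$ is uncountable. This proves theorem \ref{tm:main}, apart from lemma \ref{lm:key}.
\end{proof}

\section{Proof of the key lemma}\label{sc:key}

We keep the notation $\alpha,\rho,U_0,U_1,R_\lambda,C_\eta$. To run an induction we need a more flexible statement than lemma \ref{lm:key}.

\begin{definition}
Let $\Omega\in V[G_\alpha]$ be simple. Let $\Lambda\in U_0$ be a set of pairs $(\ncal,y)$, where $\ncal$ is an $\alpha$-trace and $y\in\Omega$. Let $\lambda\in E\setminus\alpha$. A $\sigma$-ideal $I\in V[G_\lambda][b]$ on $\Omega$ is \emph{$\Lambda$-good} if for stationarily many $\lambda$-traces $\ncal$ there is $y$ with
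\[
(\ncal\cap V_{\alpha+\omega},y)\in\Lambda\quad\text{and}\quad y\notin\bigcup(I\cap\ncal[G_\lambda][b]).
\]
For $\alpha$-ideals we use this definition with $\lambda=\alpha$. For ideals on $\Omega\times H^m$ we apply $\Lambda$ to the first coordinate.
\end{definition}

A good ideal is proper. If $\Lambda$ consists of all pairs, then every proper $\sigma$-ideal is $\Lambda$-good. First we show that a single promise can be absorbed into an ideal which lies in the node of the promise.

\begin{lemma}\label{lm:one}
Let $\gamma\ge\rho$ be a stage and let $N$ be $\gamma$-generic with $\alpha\in N$. Assume that $N[G_\gamma][b]$ contains $\Lambda$, a thin system $\Pi$ at $\gamma$, and a $\Lambda$-good ideal $I$ on $\Omega\times H^m$. Put
\[
K(\ncal,a)=\{(y,\vec v):(\ncal,a)\text{ does not admit some entry of }\vec v\}.
\]
Then for every $a\in H$ there is a $\Lambda$-good $I'\supset I$ in $N[G_\gamma][b]$ with $K(N\cap V_{\gamma+\omega},a)\in I'$.
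\end{lemma}

\begin{proof}
Let $Y$ be the set of pairs $(\ncal,a)$ such that no $\Lambda$-good $I'\supset I$ in $\ncal[G_\gamma][b]$ contains $K(\ncal,a)$. If the lemma fails, then the trace of $N$ occurs in $Y\in N[G_\gamma][b]$, so $Y$ is stationary.

Choose a $\gamma$-generic $M$, containing names for $Y,\Pi,I,\Lambda$, whose trace is as in the definition of goodness of $I$, with the point $(y,\vec v)$. Applying $(*)$ $m$ times, we get a stationary $Y'\subset Y$ in $M[G_\gamma][b]$ whose members in $M$ admit all entries of $\vec v$. Let
\[
I'=I\vee\{K(\ncal,a):(\ncal,a)\in Y'\}.
\]
Every member of $I'\cap M[G_\gamma][b]$ is covered by countably many generators lying in $M[G_\gamma][b]$, so it misses $(y,\vec v)$. Since $I'\in M[G_\gamma][b]$, it follows that $I'$ is $\Lambda$-good. But $I'$ is simple, so $I'\in\ncal[G_\gamma][b]$ for some $(\ncal,a)\in Y'$. This contradicts the definition of $Y$.
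\end{proof}

For $r\in R_\lambda$ and a name $\dot I$ for an ideal on $\Omega$, put
\[
\nul(r,\dot I)=\{D\in\pcal(\Omega)\cap V[G_\alpha]:r\Vdash D\in\dot I\}.
\]

\begin{lemma}\label{lm:main}
Let $\lambda\in E\setminus\rho$ and $r\in R_\lambda$. Let $N\in V$ be a countable elementary submodel of $V_\kappa$, with $N\cap V_\lambda\in\sigma_r$, which contains $S,\alpha,\lambda,\dot I$ and names for $\Omega$ and $\Lambda$. Assume that $r$ forces $\dot I$ to be a $\Lambda$-good $\sigma$-ideal on $\Omega$. Let $\delta_N\le\varepsilon<\oo$. Then there is a $\Lambda$-good $\alpha$-ideal $J$ such that $\nul(r,\dot I)$ is small at $(\varepsilon,J)$, and $J\in C_\eta$ for a level $\eta$ with $\eta=\delta_N$ or $\eta<\varepsilon$.
\end{lemma}

\begin{proof}
We use induction on $\lambda$. Strengthening $r$ only enlarges $\nul(r,\dot I)$, so we are free to do so. Let $G_\lambda\ni r$ be generic over $U_1$.

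The first task is to replace $\dot I$ by an ideal of an earlier model. There are stationarily many $\lambda$-traces $\ncal\ni\alpha$ for which we can find $y$ and $q\in G_\lambda$ such that
\begin{enumerate}
\item[(A)] $(\ncal\cap V_{\alpha+\omega},y)\in\Lambda$, both $V_\alpha$ and $\ncal\cap V_\lambda$ belong to $\sigma_q$, and $q$ forces over $U_0$ that $y\notin\bigcup(\dot I\cap\ncal[\dot G_\lambda][b])$.
\end{enumerate}
Attach the following data to $(\ncal,y,q)$:
\begin{itemize}
\item the side condition $\sigma=\sigma_q\cap\ncal$;
\item the largest stage $\gamma>\alpha$ in $\ncal$ at which $q$ has an atom, with $\gamma=\alpha$ if there is none;
\item the number $m$ of vertices of $q$ at $\gamma$, which we list as $\vec v_q$;
\item the list of the nodes and systems of those promises of $q$ at $\gamma$ whose nodes belong to $\ncal$.
\end{itemize}
The data belong to $\ncal$, so they are constant on a stationary set of such triples. By the elementarity of $N[G_\lambda][b]$ we may assume that this constant value belongs to $N$. Extend $r$ within $G_\lambda$ so that $\sigma\subset\sigma_r$. Note that $V_\gamma\in\sigma$, and that there are no atoms at $\gamma$ if $\gamma=\alpha$.

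Call a promise of $r$ at $\gamma$ \emph{low} if its node belongs to $N$, and \emph{high} otherwise. Each $q$ under consideration lies in $G_\lambda$ together with $r$. So the low promises of $r$ admit the vertices $\vec v_q$, and the listed promises of $q$ admit the vertices of $r$ at $\gamma$. Shrinking the stationary set, we may assume that the rectangles which show this do not depend on $q$. They belong to $N[G_\gamma]$. Thus every such $q$ satisfies one fixed finite list of requirements:
\begin{enumerate}
\item[(B)] the entries of $\vec v_q$, and the labels of the listed promises of $q$, lie in the appropriate sides of the chosen rectangles.
\end{enumerate}

In $V[G_\gamma][b]$ let $\zcal$ be the set of all triples $(\ncal,y,q)$ which have the given data and satisfy (A) and (B), where $\ncal\in V$ is a countable elementary submodel of $V_{\lambda+\omega}$ and $q\in P_\lambda/G_\gamma$. Let $I_1$ consist of the sets $A\subset\Omega\times H^m$ for which there is a countable $F\subset V_{\lambda+\omega}$ such that
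\[
(y,\vec v_q)\notin A\quad\text{whenever }(\ncal,y,q)\in\zcal\text{ and }F\subset\ncal.
\]
This is a $\sigma$-ideal, and it belongs to $N[G_\gamma][b]$.

The ideal $I_1$ is $\Lambda$-good. Indeed, our stationarily many triples lie in $\zcal$. For club many $\ncal$, every $A\in I_1\cap\ncal[G_\gamma][b]$ has a witness $F\subset\ncal$, and then $(y,\vec v_q)\notin A$. Now pass from $\ncal$ to the $\gamma$-trace $\ncal\cap V_{\gamma+\omega}$.

\begin{claim}\label{cl:null}
If $D\in\nul(r,\dot I)$, then the set of $(y,\vec v)\in D\times H^m$ such that all high promises of $r$ admit all entries of $\vec v$ belongs to $I_1$.
\end{claim}

\begin{proof}[Proof of the claim]
If $\gamma=\alpha$, first replace $r$ by an extension in $P_\lambda/G_\alpha$ which forces $D\in\dot I$ over $U_0$. Let $F$ contain $r$ and a name for $D$. Suppose that $(\ncal,y,q)\in\zcal$, that $F\subset\ncal$, and that the high promises of $r$ admit the entries of $\vec v_q$.

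By (B), the low promises of $r$ admit these entries too, and the listed promises of $q$ admit the vertices of $r$. The nodes of the other promises of $q$ at $\gamma$ include $\ncal\cap V_{\gamma^*}$ by fact \ref{f:side}(c), so they also admit the vertices of $r$. By lemma \ref{lm:amalg}, $q$ and $r$ have a common extension in $P_\lambda/G_\gamma$. It forces $D\in\dot I\cap\ncal[\dot G_\lambda][b]$, so $y\notin D$ by (A).
\end{proof}

If $\gamma=\alpha$, then $J=I_1\cap V[G_\alpha]$ is a $\Lambda$-good $\alpha$-ideal in $C_{\delta_N}$ which includes $\nul(r,\dot I)$, and we are done. This covers the case $\lambda=\rho$.

Assume now that $\gamma\ge\rho$. List the high promises so that their nodes satisfy
\[
N\cap V_{\gamma^*}\subset N_1\subset\dots\subset N_k,
\]
which is possible by fact \ref{f:side}(c). Let $K_j\subset\Omega\times H^m$ be the set associated with the $j$-th promise in lemma \ref{lm:one}. Let $j_0$ be the number of indices $j$ with $\delta_{N_j}<\varepsilon$, and put $N_0=N$.

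Applying lemma \ref{lm:one} $j_0$ times, we get a $\Lambda$-good ideal $I_2\supset I_1$ in $N_{j_0}[G_\gamma][b]$ which contains $K_1,\dots,K_{j_0}$. Choose names $\dot I_1\in N\cap V_{\gamma+\omega}$ and $\dot I_2\in N_{j_0}\cap V_{\gamma+\omega}$. Choose $\bar r\in G_\gamma$ below $r\restr\gamma$ which forces over $U_1$ the properties of $I_1$ and $I_2$ established so far, including claim \ref{cl:null}. We now forget $G_\lambda$ and work in $U_1$.

The induction hypothesis applies to $\gamma$, $\bar r$, $N_{j_0}$ and $\dot I_2$. It gives a $\Lambda$-good $\alpha$-ideal $J_2$ on $\Omega\times H^m$ such that $\nul(\bar r,\dot I_2)$ is small at $(\varepsilon,J_2)$. Moreover $J_2\in C_\eta$, where $\eta=\delta_N$ or $\eta<\varepsilon$. Put
\[
\tcal=\{D\times H^m:D\in\nul(r,\dot I)\}.
\]
It remains to show that $\tcal$ is small at $(\varepsilon,J_2)$, for then the projection of $J_2$ to $\Omega$ is as required, by lemma \ref{lm:small}(d). This is the case $j=j_0$ of the next claim.

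\begin{claim}
Let $j_0\le j\le k$. Let $r_1\le\bar r$ in $R_\gamma$ force that $\dot L$ is a proper $\sigma$-ideal on $\Omega\times H^m$ which includes $\dot I_1$ and contains $K_1,\dots,K_j$. Let $\nul(r_1,\dot L)$ be small at a position $(\delta,J)$. If $j<k$, assume also that $\dot L\in N_{j+1}$ and $\delta\le\delta_{N_{j+1}}$. Then $\tcal$ is small at $(\delta,J)$.
\end{claim}

\begin{proof}[Proof of the claim]
We use downward induction on $j$. If $j=k$, then $\tcal\subset\nul(r_1,\dot L)$ by claim \ref{cl:null}.

Let $j<k$, and put $\eta=\delta_{N_{j+1}}$. This is a level. We use a further induction, on the rank with which $\nul(r_1,\dot L)$ is small. If its smallness is witnessed by clause (ii) at a level $\le\eta$, use the same responses and apply this inner induction hypothesis to the resulting positions.

Otherwise $\nul(r_1,\dot L)$ is small at $(\eta,J)$. We verify clause (ii) for $\tcal$ at the level $\eta$. Let $J'\supset J$ be an $\alpha$-ideal in $C_\eta$, and put $Z=\bigcup(J'\cap C_\eta)\in J'$. By lemma \ref{lm:small}(a,b), some $\alpha$-ideal includes $J'\cup\nul(r_1,\dot L)$. So the complement of $Z$ is not in $\nul(r_1,\dot L)$. Choose $r_2\le r_1$ forcing that it is not in $\dot L$.

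Then $r_2$ forces that $\dot L\vee J'$ is proper. Otherwise, since by properness any countably many members of $J'$ are covered by one, the complement of some $A\in J'$ would be in $\dot L$. By elementarity we could take $A\in N_{j+1}[G_\gamma][b]$. Then $A\in C_\eta$, so $A\subset Z$, which is impossible.

Apply lemma \ref{lm:one}, with $\Lambda$ now the set of all pairs. After extending $r_2$, we get a name $\dot L'\in N_{j+1}$ for a proper $\sigma$-ideal which includes $\dot L\vee J'$ and contains $K_{j+1}$. Next apply the induction hypothesis of the present lemma to $\gamma$, $r_2$, $N_{j+1}$ and $\dot L'$, with $\varepsilon=\eta$ and the same trivial $\Lambda$. We get an $\alpha$-ideal $J^*\in C_\eta$ such that $\nul(r_2,\dot L')$ is small at $(\eta,J^*)$.

As $J'\subset\nul(r_2,\dot L')$, lemma \ref{lm:small}(a,b) shows that $J''=J^*\vee J'\in C_\eta$ is proper, and that $\nul(r_2,\dot L')$ is small at $(\eta,J'')$. By the claim for $j+1$, the family $\tcal$ is small at $(\eta,J'')$. So $J''$ is the required response to $J'$.
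\end{proof}

This completes the proof of lemma \ref{lm:main}.
\end{proof}

\begin{proof}[Proof of lemma {\rm\ref{lm:key}}]
In $V[G_\alpha]$ let $\Omega^+=[\pcal(\Omega)]^{\le\omega}\times S\times\Omega$. For a trace $\ncal$ and $a\in\Omega$ put
\[
e(\ncal,a)=\bigl(\pcal(\Omega)\cap(\ncal\cap V_{\alpha+\omega})[G_\alpha],\ b(\delta_\ncal),\ a\bigr)\in\Omega^+.
\]
Let $\Lambda$ be the set of pairs $(\ncal,e(\ncal,a))$, where $\ncal$ is an $\alpha$-trace and $a\in\Omega$. Let $\dot I\in N$ name the ideal of all $A\subset\Omega^+$ such that $e(\ncal,a)\in A$ for only non-stationarily many $(\ncal,a)\in\xcal$. By pressing down, $r$ forces that $\dot I$ is $\Lambda$-good.

Lemma \ref{lm:main} gives a level $\eta<\varepsilon$ and a $\Lambda$-good $\alpha$-ideal $J^+\in C_\eta$ such that $\nul(r,\dot I)$ is small at $(\varepsilon,J^+)$. Let $J$ be the projection of $J^+$ to $\Omega$. Then (1) holds by lemma \ref{lm:small}(d).

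For (2), take an $S$-name $\dot J\in C_\eta\cap V[G_\alpha]$ for $J$. In $V[G_\alpha]$ define
\[
Z=\{(\mathcal A,u,a)\in\Omega^+:u\Vdash a\notin\textstyle\bigcup(\dot J\cap\mathcal A)\}.
\]
Then $Z\in C_\eta$. We show that $Z\notin J^+$. Since $J^+$ is $\Lambda$-good, there is an $\alpha$-generic model containing names for $Z$, $\dot J$ and $J^+$, with trace $\ncal$, and a point $e(\ncal,a)=(\mathcal A,u,a)$ which avoids $J^+\cap\ncal[G_\alpha][b]$. In particular $a\notin\bigcup(J\cap\mathcal A)$. The element $u=b(\delta_\ncal)$ decides $\dot J\cap\mathcal A$, so $e(\ncal,a)\in Z$. As $Z\in\ncal[G_\alpha][b]$, we get $Z\notin J^+$.

By lemma \ref{lm:small}(b) it follows that $Z\notin\nul(r,\dot I)$. So some $r'\le r$ forces that $e(\ncal,a)\in Z$ for stationarily many $(\ncal,a)\in\xcal$. For all but non-stationarily many $\ncal$ we have $J\in C_{\delta_\ncal}$, and the first coordinate of $e(\ncal,a)$ includes $J\cap C_{\delta_\ncal}$. For these $\ncal$, the relation $e(\ncal,a)\in Z$ implies that $a$ is $J$-generic at $\delta_\ncal$. This proves (2), and with it theorem \ref{tm:main}.
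\end{proof}

\end{document}
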